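\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\hk}{hyperk{\"a}hler }

\begin{document}

\title{Complex hyperk{\"a}hler structures and the Poincar{\'e} lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridgeland and Strachan showed that a Joyce structure gives rise to a complex \hk metric, and that the metrics built in this way from Pleba\'nski's second heavenly equations are locally those admitting an affine symplectic fibration. We derive both statements from one identity between 2-forms. The first follows by differentiating it, and the second by solving it with the Poincar{\'e} lemma.
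\end{abstract}

\maketitle

\section{Introduction}

Joyce structures were proposed by Bridgeland \cite{B1} as the geometry which the Donaldson-Thomas invariants of a CY$_3$ category induce on its space of stability conditions $M$. Bridgeland and Strachan \cite{BS} recast them as complex \hk structures on the total space of the tangent bundle $\pi\colon\cT_M\to M$, and characterised the metrics which appear. Our purpose is to give a simpler proof of their theorem.

Fix a constant, invertible, skew-symmetric $n\times n$ matrix $\omega_{pq}$, with inverse $\eta^{pq}$. Let $z_j$ be co-ordinates on $M$, and let $\theta_j$ be the corresponding linear co-ordinates on the fibres of $\pi$. Given a function $W(z,\theta)$, write $W_j$, $W_{jk}$, and so on, for its derivatives in the variables $\theta$. The theorem relates the second heavenly equations
\begin{equation}
\label{heaven}
\frac{\partial W_j}{\partial z_k}-\frac{\partial W_k}{\partial z_j}=\sum_{p,q}\eta^{pq}\, W_{jp}\,W_{kq}
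\end{equation}
to the metric
\begin{equation}
\label{metric}
g=\sum_{p,q}\omega_{pq}\,(d\theta_p\otimes dz_q+dz_q\otimes d\theta_p)-\sum_{p,q}W_{pq}\,(dz_p\otimes dz_q+dz_q\otimes dz_p).
\end{equation}
This metric comes with explicit endomorphisms $I,J,K$, and hence with 2-forms $\Omega_I$ and $\Omega_\pm=\Omega_J\pm i\Omega_K$.

The theorem has two halves. The first says that if $W$ satisfies \eqref{heaven}, or merely the $\theta$-derivatives of \eqref{heaven}, then $(g,I,J,K)$ is complex hyperk{\"a}hler, and $\Omega_-$ is pulled back from a symplectic form on $M$ (Theorem \ref{construct}). The second says that every complex \hk structure for which $\Omega_-$ is such a pull-back comes locally from a solution of \eqref{heaven} (Theorem \ref{converse}). The description of Joyce structures is a consequence (Theorem \ref{joyce}).

The proof rests on the fact that \eqref{heaven} is equivalent to
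\begin{equation}
\label{idea}
\Omega_+-\sum_{p,q}\omega_{pq}\,d\theta_p\wedge d\theta_q=2\sum_k dW_k\wedge dz_k.
\end{equation}
The $\theta$-derivative of \eqref{idea} is Cartan's structure equation for a connection which visibly preserves $g,I,J,K$. This gives the first half. For the second, the point is that the left side of \eqref{idea} makes sense before $W$ has been found. It is closed and vanishes on the fibres, so the Poincar{\'e} lemma writes it as $2\sum df_k\wedge dz_k$. The $f_k$ turn out to be the $\theta$-derivatives of one function, and this function solves \eqref{heaven} by construction.

One intermediate assertion of \cite{BS} holds only after a translation in the fibres of $\pi$. Remark \ref{translate} gives a counterexample and the corrected statement. The results described above are unaffected.

\subsection{Relations with previous work}

In dimension four the normal form \eqref{metric}, and the use of closed 2-forms to derive it, are due to Pleba\'nski \cite{P}. The higher-dimensional equations appear in Takasaki's work \cite{T}; see also \cite{DMa}. The argument of \cite{BS} works with the Levi-Civita connection throughout. Its converse part reaches only the $\theta$-derivatives of \eqref{heaven}, and the remaining functions of integration are removed there using a symmetry of Joyce structures. Dunajski \cite{D} extended the normal form to null-K{\"a}hler metrics, and pointed out that to remove these functions in general one needs a certain 2-form on $M$ to be closed.

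The shortest complete proof of the converse that we know is that of Dunajski and Moy \cite[Section 2.3]{DMo}. They apply Darboux's theorem to both $\Omega_-$ and $\Omega_+$, construct the first heavenly potential, and use it to change variables. They then expand $d\Omega_+=0$ into three families of equations. The first gives a potential, the second gives the $\theta$-derivatives of \eqref{heaven}, and the third allows the potential to be corrected so that \eqref{heaven} holds.

Closest to our treatment is that of Adamo, Mason and Sharma \cite[Section 2]{AMS}. They outline a derivation in which the $\theta_j$ are chosen to make $\Omega_I$ canonical, and we make the same choice in Section \ref{developing}. Their outline continues with the equation $d\Omega_+=0$ and leaves the final correction to the reader. They also obtain the formula \eqref{idea}, by expanding twistor lines in the spectral parameter, and they extract the potential and its equation from the next two orders of the expansion.

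For the first half of the theorem, Bridgeland \cite[Section 2]{B2} avoids the Koszul formula used in \cite{BS}. He shows instead that the three 2-forms are closed, and appeals to the holomorphic version of the fact that they are then parallel (compare \cite[Lemma 6.8]{H}). Versions of our expansions \eqref{omegaI} and \eqref{omegaplus} are also found in \cite{B2}.

Thus neither the theorem nor the formula \eqref{idea} is new. The simplification lies in obtaining \eqref{idea} directly from the Poincar{\'e} lemma and using it in both directions. The converse then needs no first potential, no twistor space, no expansion of $d\Omega_+$ and no correction of $W$. The construction needs neither the Koszul formula nor a criterion for closed forms to be parallel.

\subsection*{Notation and terminology}

All manifolds, maps and tensors are holomorphic. We put $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$, and an unlabelled $\sum$ runs over all repeated indices. Co-ordinates $z_j$ on a symplectic manifold $(M,\omega)$ are called Darboux if $\omega=\sum\omega_{pq}\,dz_p\wedge dz_q$ with $\omega_{pq}$ constant and skew-symmetric. They exist locally by Darboux's theorem. The induced co-ordinates of the point $\sum\theta_j\,\partial/\partial z_j$ of $\cT_M$ are $(z,\theta)$.

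Besides the usual Poincar{\'e} lemma we use its fibrewise version: if $\partial f_k/\partial\theta_j$ is symmetric in $j,k$, then $f_k=\partial F/\partial\theta_k$ for some function $F(z,\theta)$. This holds locally, and globally in $\theta$ when $\theta$ ranges over $\bC^n$.

\section{The local form of an affine symplectic fibration}
\label{two}

This section contains the proof of both halves of the theorem. We keep the definitions and sign conventions of \cite{BS}, but use none of its results.

\subsection{Adapted frames}

A \emph{complex \hk structure} on a complex manifold $X$ is a metric $g$ together with endomorphisms $I,J,K$ of $\cT_X$ which preserve $g$, satisfy $I^2=J^2=K^2=IJK=-1$, and are parallel for the Levi-Civita connection. The 2-forms $\Omega_R(u,w)=g(u,Rw)$, for $R=I,J,K$, are parallel and therefore closed. So are $\Omega_\pm=\Omega_J\pm i\Omega_K$.

\begin{definition}
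An \emph{affine symplectic fibration} of a complex \hk manifold $X$ is a submersion\footnote{In \cite{BS} the map is tacitly taken to be a submersion on a dense open set, and is then shown to be one everywhere. Indeed $\Omega_-$ has constant rank, which must then equal $\dim M$.} $\pi\colon X\to M$ to a symplectic manifold $(M,\omega)$ such that $\Omega_-=\pi^*(\omega)$.
\end{definition}

Let $(v_p,h_p)$ be a frame of vector fields on a manifold of dimension $2n$, with dual coframe $(v^p,h^p)$. We say that it \emph{defines} the tensors
\begin{equation}
\label{tensors}
\begin{gathered}
Iv_p=iv_p,\quad Ih_p=-ih_p,\qquad Jv_p=h_p,\quad Jh_p=-v_p,\qquad K=IJ,\\
g=\sum\omega_{pq}\,(v^p\otimes h^q+h^q\otimes v^p).
\end{gathered}
\end{equation}
These endomorphisms satisfy the quaternion relations and preserve $g$. We have
\begin{equation}
\label{null}
J+iK=2\sum h_p\otimes v^p,\qquad J-iK=-2\sum v_p\otimes h^p,
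\end{equation}
and consequently
\begin{equation}
\label{forms}
\Omega_-=\sum\omega_{pq}\,h^p\wedge h^q,\qquad i\Omega_I=\sum\omega_{pq}\,v^p\wedge h^q,\qquad \Omega_+=\sum\omega_{pq}\,v^p\wedge v^q.
\end{equation}

\begin{lemma}
\label{frame}
Let $\pi\colon X\to M$ be an affine symplectic fibration. Over any Darboux chart of $M$, the \hk structure is defined by the coframe $h^p=dz_p$, $v^p=dz_p\circ J$.
\end{lemma}

\begin{proof}
Let $V$ and $H$ be the eigenbundles of $I$ for the eigenvalues $i$ and $-i$. They are isotropic, since $I$ preserves $g$, and $J$ interchanges them. The operator $J-iK=J(1+iI)$ is zero on $V$ and equals $2J$ on $H$. Hence $V=\ker\Omega_-=\ker\pi_*$. Let $h_p$ be the lift of $\partial/\partial z_p$ to $H$, and put $v_p=-Jh_p$. This frame is dual to the stated coframe. It satisfies \eqref{tensors}, because $2g(v_p,h_q)=-\Omega_-(h_q,h_p)=2\omega_{pq}$.
\end{proof}

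\subsection{The standard construction}
\label{standard}

On an open subset of $\cT_M$, with co-ordinates $(z,\theta)$ induced by a Darboux chart, take a matrix of functions $c_{pq}$ and consider the coframe
\begin{equation}
\label{coframe}
h^j=dz_j,\qquad v^j=d\theta_j+\sum\eta^{jp}\,c_{pq}\,dz_q.
\end{equation}
The dual frame is $v_j=\partial/\partial\theta_j$, $h_j=\partial/\partial z_j+\sum\eta^{pq}c_{pj}\,\partial/\partial\theta_q$. Substituting in \eqref{forms} gives $\Omega_-=\pi^*(\omega)$ and
\begin{align}
\label{omegaI}
i\Omega_I-\sum\omega_{pq}\,d\theta_p\wedge dz_q&=\sum c_{jk}\,dz_j\wedge dz_k,\\
\label{omegaplus}
\Omega_+-\sum\omega_{pq}\,d\theta_p\wedge d\theta_q&=2\sum c_{jk}\,d\theta_j\wedge dz_k-\sum\eta^{pq}\,c_{pj}\,c_{qk}\,dz_j\wedge dz_k.
\end{align}

The \emph{structure defined by a function $W$} is the one obtained by taking $c_{pq}=W_{pq}$. Its metric is \eqref{metric}. In this case \eqref{omegaplus} can be written as
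\begin{equation}
\label{key}
\Omega_+-\sum\omega_{pq}\,d\theta_p\wedge d\theta_q=2\sum dW_k\wedge dz_k+\sum P_{jk}\,dz_j\wedge dz_k,
\end{equation}
where the skew-symmetric matrix
\[P_{jk}=\frac{\partial W_j}{\partial z_k}-\frac{\partial W_k}{\partial z_j}-\sum\eta^{pq}\,W_{jp}\,W_{kq}\]
is the difference of the two sides of \eqref{heaven}.

\begin{theorem}
\label{construct}
Suppose that $W$ satisfies \eqref{heaven}, or more generally that all $\theta$-derivatives of the $P_{jk}$ vanish. Then the structure defined by $W$ is complex hyperk{\"a}hler, and $\pi$ is an affine symplectic fibration.
\end{theorem}

\begin{proof}
Take the Lie derivative of \eqref{key} along $\partial/\partial\theta_j$, writing $\Omega_+=\sum\omega_{pq}\,v^p\wedge v^q$ on the left. After dividing by $2$ we get
\[\sum W_{jpq}\,v^p\wedge dz_q=\sum dW_{jq}\wedge dz_q.\]
Multiply by $\eta^{kj}$ and sum over $j$. By \eqref{coframe} the right side becomes $dv^k$. So if we put $A^k_p=\sum\eta^{kj}\,W_{jpq}\,dz_q$, then
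\[dv^k=\sum v^p\wedge A^k_p,\qquad dh^k=0=\sum h^p\wedge A^k_p,\]
the second equation holding because $W_{jpq}$ is symmetric. These are Cartan's equations for the connection
\[\nabla v_p=\sum A^k_p\otimes v_k,\qquad \nabla h_p=\sum A^k_p\otimes h_k\]
to be torsion-free. This connection preserves $I,J,K$, since it acts on the $v_p$ and the $h_p$ by the same matrix. It preserves $g$, since $\sum\omega_{jk}A^k_p=\sum W_{jpq}\,dz_q$ is symmetric in $j,p$. It is therefore the Levi-Civita connection. We have already seen that $\Omega_-=\pi^*(\omega)$.
\end{proof}

\subsection{Normalised fibrations}

Suppose that an open subset of $\cT_M$ carries a complex \hk structure for which the projection $\pi$ is an affine symplectic fibration. The fibration is called \emph{normalised} if $u\mapsto\pi_*(Ju)$ is the canonical identification of vertical vectors with tangent vectors to $M$. In terms of the coframe of Lemma \ref{frame}, this says that $v^p(\partial/\partial\theta_q)=\delta_{pq}$. So the fibration is normalised exactly when that coframe has the form \eqref{coframe} for some matrix $c_{pq}$. In particular, the fibrations of Theorem \ref{construct} are normalised.

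The converse uses the following standard form of the Poincar{\'e} lemma twice, once for $\Omega_+$ and once for $\Omega_I$.

\begin{lemma}
\label{poincare}
Let $\pi\colon X\to M$ be a submersion, and let $z_k$ be co-ordinates on $M$. A closed 2-form on $X$ whose restriction to each fibre is zero can be written locally as $\sum df_k\wedge dz_k$.
\end{lemma}

\begin{proof}
Write the form locally as $d\lambda$. Then $\lambda$ is closed on each fibre, so the fibrewise Poincar{\'e} lemma gives a function $F$ such that $\lambda-dF$ restricts to zero on each fibre. This means that $\lambda-dF=\sum f_k\,dz_k$. Now apply $d$.
\end{proof}

\begin{prop}
\label{potential}
Suppose that the coframe \eqref{coframe} defines a complex \hk structure, and that $c_{pq}$ is symmetric. Then locally $c_{pq}=W_{pq}$ for a solution $W$ of \eqref{heaven}.
\end{prop}

\begin{proof}
The left side of \eqref{omegaplus} is closed, and the right side restricts to zero on the fibres. By Lemma \ref{poincare}, both equal $2\sum df_k\wedge dz_k$ for some functions $f_k$. The coefficient of $d\theta_j\wedge dz_k$ gives $\partial f_k/\partial\theta_j=c_{jk}$. This is symmetric, so $f_k=W_k$ for some function $W$, and $c_{jk}=W_{jk}$. The identity \eqref{key} now reads $\sum P_{jk}\,dz_j\wedge dz_k=0$, which is \eqref{heaven}.
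\end{proof}

\subsection{Developing maps}
\label{developing}

Let $\pi\colon X\to M$ be any affine symplectic fibration. A \emph{developing map} is an open embedding of an open subset of $X$ in $\cT_M$, over $M$, for which the transported fibration is normalised.

\begin{theorem}
\label{converse}
Let $\pi\colon X\to M$ be an affine symplectic fibration, let $x\in X$, and choose Darboux co-ordinates near $\pi(x)$. There is a developing map on a neighbourhood of $x$ which identifies $(g,I,J,K)$ with the structure defined by a solution $W$ of \eqref{heaven}.
\end{theorem}

\begin{proof}
Take the coframe of Lemma \ref{frame}. By \eqref{forms}, the closed form $\Omega_I$ restricts to zero on the fibres. As $\omega_{pq}$ is constant and invertible, Lemma \ref{poincare} gives functions $\theta_p$ near $x$ with
\[i\Omega_I=\sum\omega_{pq}\,v^p\wedge dz_q=\sum\omega_{pq}\,d\theta_p\wedge dz_q.\]
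Contracting with a vertical vector shows that $d\theta_p$ and $v^p$ agree on the fibres. So $(z,\theta)$ are co-ordinates near $x$, and in these co-ordinates the coframe has the form \eqref{coframe}. Identifying them with the induced co-ordinates on $\cT_M$ gives a developing map. The left side of \eqref{omegaI} vanishes, so $c_{pq}$ is symmetric and Proposition \ref{potential} applies.
\end{proof}

\begin{remark}
\label{translate}
Every developing map satisfies $d\theta_p=v^p$ on the fibres, so any two differ locally by a translation $\theta\mapsto\theta+s(z)$. By Theorem \ref{converse}, every normalised structure is therefore locally defined by a solution of \eqref{heaven} after such a translation. By Proposition \ref{potential}, the translation can be omitted precisely when $c_{pq}$ is symmetric.

In \cite[Sections 2.3 and 2.4]{BS} the conclusion is asserted for all normalised structures, and all developing maps, with no translation. This is slightly too strong. Take $c_{pq}=\omega_{pq}$ in \eqref{coframe}. The resulting tensors have constant coefficients, so they form a complex \hk structure, and it is normalised. But $c_{pq}$ is not a Hessian. Other Darboux co-ordinates do not help, because the left side of \eqref{omegaI} does not depend on them: the value of $\sum\omega_{pq}\,\theta_p\,dz_q$ at $u\in\cT_M$ is $\frac12\,\omega(u,\pi_*(-))$. The extra term in \eqref{omegaI} is also present in \cite[Section 2.4]{B2}, where it is noted that it vanishes for Joyce structures.
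\end{remark}

\section{Joyce structures}

It remains to match the symmetries of a Joyce structure with those of the function $W$. The dictionary is that of \cite[Section 3]{BS}, and we normalise $W$ along the zero section as in \cite[Section 3.4]{B2}.

\subsection{Period structures}

A \emph{period structure with skew-form} on $M$ has three ingredients. The first is a bundle of lattices $\cL\subset\cT_M$, which determines a flat connection $D$. The second is a vector field $Z$ with $DZ=\operatorname{id}$. The third is a flat skew-symmetric form $\eta$ on $\cT_M^*$ which is integral on $\cL^*$. We fix such a structure and, as in \cite{BS}, assume that $\eta$ is non-degenerate.

Write $Z=\sum z_j\,\phi_j$ in a local basis $\phi_j$ of $\cL$. The condition $DZ=\operatorname{id}$ says that the $z_j$ are co-ordinates with $\phi_j=\partial/\partial z_j$. We call them \emph{period co-ordinates}. Any two such systems differ locally by an element of $\operatorname{GL}_n(\bZ)$. The matrix $\eta^{pq}=\eta(dz_p,dz_q)$ is constant, and its inverse gives a global symplectic form $\omega=\sum\omega_{pq}\,dz_p\wedge dz_q$. On $X=\cT_M$ we have the horizontal lift $E=\sum z_j\,\partial/\partial z_j$ of $Z$, and the involution $\iota(z,\theta)=(z,-\theta)$.

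\subsection{Symmetries of the potential}

\begin{definition}
A \emph{strong Joyce structure} with the given period structure is a complex \hk structure on $X=\cT_M$ such that
\begin{itemize}
\item[(J1)] $\pi$ is a normalised affine symplectic fibration;
\item[(J2)] the symplectic form on the base is $\omega$;
\item[(J3)] $\iota^*g=-g$, $\ \iota^*I=I$ and $\iota^*(J\pm iK)=-(J\pm iK)$;
\item[(J4)] $\Lie_Eg=g$, $\ \Lie_EI=0$ and $\Lie_E(J\pm iK)=\mp(J\pm iK)$;
\item[(J5)] translations by $2\pi i\,\cL$ preserve $g,I,J,K$.
\end{itemize}
\end{definition}

\begin{theorem}
\label{joyce}
Let $W\colon X\to\bC$ satisfy \eqref{heaven} in period co-ordinates. Suppose that $\iota^*W=-W$, that $E(W)=-W$, and that the $W_{pq}$ are $2\pi i$-periodic in each $\theta_j$. Then $W$ defines a strong Joyce structure. Every strong Joyce structure arises from exactly one such function with $W_j(z,0)=0$ for all $j$.
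\end{theorem}

\begin{proof}
Conditions (J1) and (J2) say that in period co-ordinates the structure is defined by a coframe \eqref{coframe}. The forms $h^j=dz_j$ are invariant under $\iota$ and the translations, and $\Lie_Eh^j=h^j$. It follows that (J3), (J4) and (J5) are equivalent respectively to
\[\iota^*v^j=-v^j,\qquad \Lie_Ev^j=0,\qquad v^j\text{ is invariant under }2\pi i\,\cL.\]
In one direction this follows from $2v^j=dz_j\circ(J+iK)$, and in the other from \eqref{tensors} and \eqref{null}. By \eqref{coframe}, the three conditions say that $c_{pq}$ is odd in $\theta$, satisfies $E(c_{pq})=-c_{pq}$, and is periodic. The first claim now follows from Theorem \ref{construct}, since the formulae of Section \ref{standard} are covariant under constant linear changes of co-ordinates.

Conversely, take a strong Joyce structure. Since $\Omega_I$ is closed, \eqref{omegaI} shows that $c_{pq}-c_{qp}$ is independent of $\theta$. Being odd, it vanishes. By Proposition \ref{potential}, $c_{pq}$ is locally a Hessian in $\theta$. The fibres are vector spaces, so there is a unique function $W$ with
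\[W_{pq}=c_{pq},\qquad W(z,0)=W_j(z,0)=0.\]
Uniqueness shows that $W$ is independent of the period co-ordinates, that $\iota^*W=-W$, and that $E(W)=-W$. Finally, since $\Omega_+$ is closed, \eqref{key} shows that $P_{jk}$ is independent of $\theta$. It vanishes along $\theta=0$, because $W_j$ and the odd functions $W_{pq}$ do. Hence $W$ satisfies \eqref{heaven}.
\end{proof}

\begin{remark}
The Joyce structures of \cite{B1} allow $W$ to have poles and impose a weaker periodicity condition. Theorem \ref{construct} uses only the differential equation. So when $\eta$ is non-degenerate, these structures also define complex \hk metrics away from the poles.
\end{remark}

\end{document}
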